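\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\RM}{\mathrm{RM}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\wt}{\mathrm{wt}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Ising vectors of type $(2B,3C)$]{Ising vectors of type $(2B,3C)$ and\\ $3$-transposition groups in characteristic $2$}
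\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ising vectors whose pairs are all of type $2B$ or $3C$ give rise to $3$-transposition groups. We determine which groups of symplectic type, and which groups in three families over $\F_4$, arise in this way. The main step is the construction of vertex operator algebras of central charges $64$ and $85/2$ whose Ising vectors correspond to the transvections of $O^+_{16}(2)$ and $SU_9(2)$.
\end{abstract}
\maketitle

\section*{Introduction}

Each Ising vector $e$ of a vertex operator algebra (VOA) determines an automorphism $\tau_e$ (\cite{Mi1}). If the VOA is positive definite and has no weight $1$ vectors, then a pair of Ising vectors has one of nine types (\cite{Sa}). One obtains Matsuo algebras, and hence $3$-transposition groups, by allowing only the types $2A$ and $2B$, or only the types $2B$ and $3C$. In the first case the groups were classified by Matsuo \cite{Ma}. They are of symplectic type, and the largest exceptional one is $O_{10}^+(2)$.

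Much less is known in the second case. Let us call a $3$-transposition group \emph{realizable} if it comes from Ising vectors with pairs of types $2B$ and $3C$ (Definition \ref{Dsys}). Yamauchi \cite[Problem 6.2]{Ya} asked for further VOAs having the corresponding Matsuo algebras as Griess algebras, and for a classification of the groups. By Matsuo's positivity argument, the diagram of a realizable group has least eigenvalue at least $-64$, and these eigenvalues were computed by Hall and Shpectorov \cite{HS}. The difficulty is existence. The realizations known to us in the literature are those of the simply laced Weyl groups (\cite{CL1}) and of $3^2{:}2$ (\cite{CL2}).

Our main result, in the notation of \cite{HS}, is as follows.

\begin{main}
A group in the following table, where $h\ge0$, is realizable if and only if the least eigenvalue $\rho$ of its diagram is at least $-64$, that is, if and only if the last column holds.
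\[
\begin{array}{llll}
\text{group}&&-\rho&\text{condition}\\ \hline
2^{\bullet h}{:}\Sym(m)&m\ge4&2^{h+1}&h\le5\\
2^{\bullet h}{:}O^+_{2m}(2)&m\ge4&2^{h+m-2}&h+m\le8\\
2^{\bullet h}{:}O^-_{2m}(2)&m\ge3&2^{h+m-1}&h+m\le7\\
2^{\bullet h}{:}Sp_{2m}(2)&m\ge3&2^{h+m-1}&h+m\le7\\
4^{\bullet h}{:}3^{\bullet1}{:}\Sym(m)&m\ge4&4^{h+1}&h\le2\\
4^{\bullet h}{:}SU_m(2)'&m\ge3&4^{h+\lfloor m/2\rfloor-1}&2h+m\le9\\
4^{\bullet h}{:}(3\cdot{}^+\Omega_6^-(3))&&4^{h+1}&h\le2
\end{array}
\]
In particular, a finite $3$-transposition group of symplectic type is realizable if and only if $\rho\ge-64$. For symplectic type the VOA can be chosen so that the given Ising vectors span its Griess algebra.
\end{main}

This solves Yamauchi's problem for groups of symplectic type. The groups $O_{16}^+(2)$ and $SU_9(2)$ are realized in framed VOAs of central charges $64$ and $85/2$, with exactly $32640$ and $43605$ Ising vectors, which span the Griess algebras (Theorem \ref{Tising}). The first VOA is holomorphic and has automorphism group $O_{16}^+(2)$. Both groups have order divisible by $43$, so neither is involved in the Monster.

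We do not settle the problem for all $3$-transposition groups. Apart from subgroups of the groups above, we leave undecided those with $\rho\ge-64$ in the families $3^{\bullet h}G$ of \cite{HS} (which include the orthogonal groups over $\F_3$), the non-split extensions of unitary groups, $\mathrm{Fi}_{22}$ and $P\Omega_8^+(2){:}\Sym(3)$.

\medskip

The proof of one lemma adapts a step in Shimakura's classification of the Ising vectors of $V_L^+$ (\cite{Sh}). He uses that $v-\tau_e(v)$ is a $1/16$-eigenvector of $e$, projects the eigenvalue equation so that the unknown products disappear, and concludes that every Ising vector lies in a small standard subVOA. In Lemma \ref{Lkey} we apply such a projection to an Ising vector without the eigenvalue $1/2$. It follows that if the vectors of one Virasoro frame lack this eigenvalue, then \emph{all} pairs of Ising vectors have type $2B$ or $3C$. We build VOAs with such a frame, by gluing copies of one standard piece of central charge $32$, which plays the role of $V_{\sqrt2E_8}^+$ in \cite{Sh}. As in \cite{Mi3,LY}, the gluing is a simple current extension of a code VOA. The obstructions to it are tensors fixed by certain elements of order $15$, and for this reason they vanish. The groups are then identified by counting Ising vectors.

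\section{Preliminaries}

\subsection{Ising vectors and $\tau$-involutions}
We call a real VOA of CFT type \emph{compact} if its normalized invariant form $(\,\cdot\,|\,\cdot\,)$ is positive definite. Let $V$ be compact with $V_1=0$, and let $\omega$ be its conformal vector. The Griess algebra $V_2$ has the commutative product $ab=a_{(1)}b$, and $(ab|c)=(a|bc)$. For $a,c\in V_2$ the commutator formula gives $[a_{(2)},c_{(0)}]=[a_{(1)},c_{(1)}]+(ac)_{(1)}$. Since $a_{(2)}$ is adjoint to $a_{(0)}$ and kills $V_2$, we obtain the identity behind the Norton inequality (cf.\ \cite{Mi1}):
\begin{equation}\label{Enorton}
(a_{(0)}b\,|\,c_{(0)}d)=(ab|cd)+(ac|bd)-(ad|bc)\qquad(a,b,c,d\in V_2).
\end{equation}

An \emph{Ising vector} of $V$ is an element $e\in V_2$ with $ee=2e$ and $(e|e)=1/4$. By positivity it generates the simple Virasoro VOA $L(1/2,0)$. There is an orthogonal decomposition into eigenspaces of $e$,
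\[
V_2=\R e\oplus B^e(0)\oplus B^e(1/2)\oplus B^e(1/16),
\]
and $\tau_e\in\Aut(V)$ is $-1$ on the last summand and $1$ on the others (\cite{Mi1}).

\begin{definition}\label{Dsys}
A \emph{system} is a set $X$ of Ising vectors in a compact VOA with $V_1=0$, stable under $\tau_e$ for $e\in X$, such that distinct $e,f\in X$ satisfy one of
\[
(2B)\quad (e|f)=0,\qquad\qquad (3C)\quad (e|f)=2^{-8}\ \text{ and }\ \tau_ef=\tau_fe.
\]
In the second case $e$ and $f$ are \emph{adjacent}. Let $G$ be generated by a conjugacy class of $3$-transpositions. We say that $X$ has \emph{type} $G$ if there is a bijection $e\mapsto t_e$ from $X$ onto this class with $t_{\tau_ef}=t_et_ft_e$. We call $G$ \emph{realizable} if a system of type $G$ exists.
\end{definition}

We have $(f|ef)=2(e|f)$. In case $(2B)$ this gives $ef=0$. In case $(3C)$ the components of $f$ in $\R e$ and $B^e(1/16)$ are $e/64$ and $(f-\tau_ef)/2$. They contribute $2^{-13}+63\cdot2^{-13}=2(e|f)$ to $(f|ef)$, so $f$ has no component in $B^e(1/2)$. Hence
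\begin{equation}\label{Eprod}
ez=8(e|z)e+\tfrac1{32}(z-\tau_ez)\qquad(e\in X,\ z\in\R X).
\end{equation}
Thus the span $\R X$ is the non-degenerate quotient of a Matsuo algebra.

A system is a discrete subset of a sphere, so it is finite. If it is connected and has more than one element, then the $\tau_e$ induce a class of $3$-transpositions in a subgroup of $\Sym(X)$, and $X$ has the type of that group. The Gram matrix of $X$ is $2^{-8}(64I+\mathsf A)$, where $\mathsf A$ is the adjacency matrix. So the least eigenvalue $\rho$ of $\mathsf A$ satisfies
\begin{equation}\label{Erho}
\rho\ge-64,\quad\text{with equality if and only if $X$ is linearly dependent.}
\end{equation}
Let $X$ be connected, of size $n$ and valency $k$. By \eqref{Eprod},
\begin{equation}\label{Eomega}
\omega_X=\frac{64}{k+64}\sum_{e\in X}e
\end{equation}
acts as $2$ on $\R X$. It is the conformal vector of the subVOA generated by $X$, and its central charge is $c=32n/(k+64)$ (\cite{Ma}). If this is the central charge of $V$, then $\omega-\omega_X$ has norm $0$, so $\omega_X=\omega$.

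\subsection{$3$-transposition groups}\label{Sgroups}
Groups are considered up to their centers. We recall from \cite{CH,HS} the classes of $3$-transpositions in the Main Theorem.

In rows 1 and 5 the class consists of the conjugates of a transposition in $K\wr\Sym(m)$, where $K$ is $2^h$ or the Frobenius group $4^h{:}3$. In rows 2--4 it consists of the non-singular vectors of a quadratic space over $\F_2$ that lie outside the radical of the polar form. This form has rank $2m$. Its radical is totally singular of dimension $h$ in rows 2 and 3, and in row 4 it has dimension $h+1$ and is not totally singular. In row 6 the class consists of the isotropic points outside the radical of a Hermitian space over $\F_4$ of rank $m$ and dimension $m+h$. Row 7 is the split extension by $h$ copies of the $6$-dimensional module over $\F_4$.

In every row the class with parameter $h$ embeds in the class with parameter $h+1$. The finite groups of symplectic type are $\Sym(2)$, $\Sym(3)$ and those in rows 1--4.

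The values of $\rho$ in the Main Theorem, and the next proposition, are read off from the classification of Cuypers and Hall and the table of spectra in \cite[Sections 5 and 6]{HS}.

\begin{proposition}[\cite{CH,HS}]\label{Ptable}
The finite $3$-transposition groups with $\rho=-64$ are the following. Here $n$ and $k$ are the size and valency of the diagram, and $2c=64n/(k+64)$.
\[
\begin{array}{llll}
\text{group}&&n&2c\\ \hline
2^{\bullet5}{:}\Sym(m)&m\ge4&16m(m-1)&16m\\
4^{\bullet2}{:}3^{\bullet1}{:}\Sym(m)&m\ge4&24m(m-1)&16m\\
2^{\bullet(8-m)}{:}O^+_{2m}(2)&4\le m\le8&128(2^m-1)&128\\
2^{\bullet(7-m)}{:}O^-_{2m}(2)&3\le m\le7&64(2^m+1)&128\frac{2^m+1}{2^m+4}\\
2^{\bullet(7-m)}{:}Sp_{2m}(2)&3\le m\le7&2^{7-m}(4^m-1)&128-2^{7-m}\\
4^{\bullet(4-\lfloor m/2\rfloor)}SU_m(2)'&3\le m\le7&\le10836&64,\ 80\text{ or }84\\
SU_8(2),\ SU_9(2)&&10965,\ 43605&85\\
4^{\bullet2}{:}(3\cdot{}^+\Omega_6^-(3))&&2016&96\\
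\mathrm{Fi}_{22},\ P\Omega_8^+(2){:}\Sym(3)&&3510,\ 360&78,\ 64
\end{array}
\]
\end{proposition}

\subsection{Code VOAs}
In this subsection and in Section 2, VOAs are complex. Let $P$ be a finite set. We identify subsets of $P$ with elements of $\F_2^P$.

Let $\cF$ be the vertex operator superalgebra of orthonormal free fermions $\psi_p$, $p\in P$. The group $\Sym(P)$ acts on it by permuting the $\psi_p$. Let $e_p$ be the conformal vector of the $p$-th fermion, with Virasoro operators $L^p(n)$, and let $T\cong L(1/2,0)^{\otimes P}$ be generated by the $e_p$. Then $\cF=\bigoplus_{c\subset P}\cF^c$, where $\cF^c$ is the irreducible $T$-module of highest weight $1/2$ on $c$ and $0$ elsewhere. For an even code $C\subset\F_2^P$ and $\xi\subset P$, set $V_{C+\xi}=\bigoplus_{c\in C+\xi}\cF^c$. Then $V_C$ is a simple, rational, $C_2$-cofinite VOA.

All irreducible $T$-submodules of an irreducible $V_C$-module have highest weight $1/16$ on the same subset of $P$, called the \emph{word} of the module. Words add under fusion. The irreducible modules with empty word are the simple currents $V_{C+\xi}$, one for each coset (\cite{Mi2,LY}).

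The simple currents of $V_C$ form an abelian group under $\boxtimes$. The lowest weight modulo $\Z$ is a quadratic form $\wt$ on this group, so that
\[
b(M,N)=\wt(M\boxtimes N)-\wt(M)-\wt(N)
\]
is biadditive. If $M$ has word $\beta$, the fusion rules of $L(1/2,0)$ give $b(V_{C+\xi},M)=|\xi\cap\beta|/2$. We use the following known results.

\begin{proposition}\label{Pext}
\begin{enumerate}[{\rm(1)}]
\item {\rm(\cite{DGNO,HKL})} If $\wt$ vanishes on a group $\cM$ of simple currents of $V_C$, then $\bigoplus_{M\in\cM}M$ is a simple VOA extending $V_C$.
\item {\rm(\cite{KO,CKM})} Let $C_0\subset C$, and let $N$ be a simple current of $V_{C_0}$ with word in $C^\perp$. Then $\Ind\,N=\bigoplus_{c\in C/C_0}V_{C_0+c}\boxtimes N$ is a simple current of $V_C$ with the same word and the same value of $\wt$. The map $\Ind$ preserves fusion products.
\item {\rm(\cite{Gui,CGGH})} A simple VOA of CFT type that extends $T$, with the same conformal vector, is a unitary extension of $T$. In particular, it has a compact real form containing all the $e_p$.
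\end{enumerate}
\end{proposition}

For an affine space $A$ of dimension $d$ over $\F_2$, let $\RM(r,A)$ be the Reed--Muller code of functions of degree at most $r$. It has minimum weight $2^{d-r}$, and its dual is $\RM(d-r-1,A)$. If $A\subset P$, we extend functions on $A$ by zero.

\section{Construction of three framed VOAs}

The following lemma will show that all obstructions vanish. Let $\F$ be $\F_2$ or $\F_4$, let $S$ be a finite $\F$-space, and let $E\subset S$ be an $\F$-subspace with $16$ elements. Identify $E$ with $\F_{16}$, and let $\zeta$ generate $\F_{16}^\times$. For each $\F$-complement $Q$ of $E$, let $g_Q\in GL(S)$ be $\zeta$ on $E$ and $1$ on $Q$. Note that $g_Q$ is trivial on $S/E$.

\begin{lemma}\label{Lsinger}
A tensor $t\in S\otimes_{\F_2}S$ fixed by all the $g_Q$ is zero.
\end{lemma}
\begin{proof}
As an $\F_2$-linear map, $g_Q$ has eigenvalues $\zeta,\zeta^2,\zeta^4,\zeta^8$ on $E$. Neither these nor their pairwise products equal $1$. Hence $t\in Q\otimes Q$ for every $Q$. The complements $Q$ have intersection $0$.
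\end{proof}

\subsection{The standard piece}
Let $A\subset P$ be a subset with the structure of a $6$-dimensional affine space over $\F_2$, and set $C_A=\RM(3,A)$. The code $\RM(1,A)$ consists of $\emptyset$, $A$ and the $126$ affine hyperplanes of $A$.

Let $\beta$ be a hyperplane. Consider the Fock space on which $\psi_p$ has integral modes for $p\in\beta$ and half-integral modes otherwise. It is a twisted $\cF$-module, and it is an untwisted $V_{C_A}$-module because $\beta\perp C_A$. Its top level $\Sigma_\beta$ has weight $32/16=2$. It is the spin module, of dimension $2^{16}$, for the anticommuting involutions $\gamma_p=\sqrt2\,\psi_p(0)$, $p\in\beta$.

For a flat $F\subset\beta$ of dimension $d\ge3$, choose an affine isomorphism $F\cong\F_2^d$ and let $\gamma_F$ be the product of the $\gamma_p$, $p\in F$, in lexicographic order. Since $AGL_d(2)$ consists of even permutations, $\gamma_F$ does not depend on the choice. Set $\gamma_\emptyset=1$.

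\begin{lemma}\label{Lspin}
The vectors of $\Sigma_\beta$ fixed by all the $\gamma_F$ form a line $\C v_\beta$.
\end{lemma}
\begin{proof}
The code $\RM(2,\beta)$ is doubly even of dimension $16$. Hence the elements $\pm\prod_{p\in c}\gamma_p$, $c\in\RM(2,\beta)$, form an elementary abelian group of order $2^{17}$.

Let $F\subset\beta$ be a flat of dimension at least $4$, divided into four parallel flats $B_1,\dots,B_4$ by the first two coordinates of some affine coordinate system. The lexicographic products $\gamma_{B_i}$ are commuting involutions, $\gamma_{B_i\cup B_j}=\gamma_{B_i}\gamma_{B_j}$ for $i\ne j$, and $\gamma_F=\prod_i\gamma_{B_i}$. Thus $x\mapsto\gamma_x$ is a homomorphism on $\RM(1,F)$.

It follows that $(x,y)\mapsto\gamma_{xy}$ is bimultiplicative on $\RM(1,\beta)\times\RM(1,\beta)$. So the group generated by the $\gamma_F$ is generated by the $16$ elements attached to the monomials of degree at most $2$. It is therefore a complement to $\{\pm1\}$, of order $2^{16}$. Its non-identity elements have trace $0$ on $\Sigma_\beta$, so its fixed space has dimension $1$.
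\end{proof}

Let $N_\beta$ be the $V_{C_A}$-module generated by $v_\beta$.

\begin{lemma}\label{LN}
\begin{enumerate}[{\rm(1)}]
\item The module $N_\beta$ is a simple current. Its weight $2$ space is $\C v_\beta$, and its weight $3$ space is spanned by the $L^p(-1)v_\beta$, $p\in\beta$.
\item The map $\beta\mapsto N_\beta$ extends to a homomorphism from $\RM(1,A)$ to the group of simple currents of $V_{C_A}$, such that $N_\beta$ has word $\beta$ and $\wt(N_\beta)=0$. It is equivariant for all permutations of $P$ that induce an affine transformation of $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have $N_\beta=\sum_{c\in C_A}\cF^c\cdot v_\beta$. Each summand is an irreducible $T$-module, of highest weight $1/16$ on $\beta$, $1/2$ on $c\setminus\beta$ and $0$ elsewhere. If $c\subset\beta$, then $c\in\RM(2,\beta)$, and the summand contains $\prod_{p\in c}\gamma_pv_\beta=\pm v_\beta$. Hence the summand depends only on $c\setminus\beta$, which runs over $\RM(3,A\setminus\beta)$. This code has minimum weight $4$, which gives the spaces of weights $2$ and $3$.

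The module $N_\beta$ is completely reducible and generated by its $1$-dimensional top level, so it is irreducible. It is a sum of $2^{26}$ irreducible $T$-modules of quantum dimension $2^{16}$, and $|C_A|=2^{42}$. Thus its quantum dimension over $V_{C_A}$ is $1$, and it is a simple current (\cite{KO,DJX}; see also \cite{LY}).

(2) Equivariance follows from Lemma \ref{Lspin}, as the $\gamma_F$ depend only on the affine structure. Set $N_\emptyset=V_{C_A}$. Let $\alpha,\beta$ be hyperplanes that are equal or non-parallel. Then
\[
N_\alpha\boxtimes N_\beta\boxtimes N_{\alpha+\beta}\cong V_{C_A+\xi}
\]
for some $\xi\subset A$. Embed $A$ in $S=\F_2^7$ as an affine hyperplane missing $0$, and let $E$ be a $4$-dimensional space of translations preserving $\alpha$ and $\beta$. Every $g_Q$ preserves $A$, $\alpha$ and $\beta$, hence fixes the coset $C_A+\xi$. The map $\xi\mapsto\sum_{p\in\xi}p\otimes p$ has kernel $\RM(2,A)^\perp=C_A$. So $\xi\in C_A$ by Lemma \ref{Lsinger}.

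Thus $N_\beta$ has order $2$, and $N_\alpha\boxtimes N_\beta\cong N_{\alpha+\beta}$ for non-parallel $\alpha,\beta$. For such a pair,
\[
N_\beta\boxtimes N_{\beta+A}\cong N_\alpha\boxtimes N_{\alpha+\beta}\boxtimes N_{\beta+A}\cong N_\alpha\boxtimes N_{\alpha+A}.
\]
We define $N_A$ to be this module. Its irreducible $T$-submodules have highest weight $1/16$ on $A$ and $0$ elsewhere, so its weights are integral.
\end{proof}

\subsection{Gluing}
We consider three configurations. Each consists of a field $\F$, an $\F$-space $S$, a set $P$ of points of the projective space of $S$, and a set $\cL$ of linear forms on $S$, taken up to scalars.
\begin{enumerate}
\item[(O)] $S=\F_2^8$, and $P$ is the complement of a hyperplane. The set $\cL$ consists of the forms that are not constant on $P$. Here $|P|=128$ and $|\cL|=254$.
\item[(U)] $S=\F_4^4$, $P$ is the set of all points, and $\cL$ is the set of all non-zero forms. Here $|P|=|\cL|=85$.
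\item[(H)] $S=\F_4^5$. Fix a $2$-dimensional subspace $R$ and a hyperoval in the projective plane of $S/R$. The set $P$ consists of the points outside $R$ that map to the hyperoval. The set $\cL$ consists of the non-zero forms vanishing on $R$ and at two points of the hyperoval. Here $|P|=96$ and $|\cL|=15$.
\end{enumerate}

For $l\in\cL$, set $A_l=\{p\in P\mid l(p)\ne0\}$, and represent its points by the vectors with $l(v)=1$. Then $A_l$ is a $6$-dimensional $\F_2$-affine subspace of $S$. In case (H) this holds because, in suitable coordinates with $l$ the first, the other four points of the hyperoval are $(1,t,t^2)$, $t\in\F_4$.

Let $\cQ\subset\F_2^P$ consist of the functions $p\mapsto\sum_{v\in p}B(v,v)$, where $B$ is an $\F_2$-bilinear form on $S$. In case (O), $\cQ=\RM(2,P)$. In the other cases $\cQ$ consists of the functions $q(v,v)$ with $q$ Hermitian. By definition, there is an embedding
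\begin{equation}\label{Etensor}
\F_2^P/\cQ^\perp\hookrightarrow S\otimes_{\F_2}S,\qquad \xi\mapsto\sum_{p\in\xi}\sum_{v\in p}v\otimes v.
\end{equation}
Let $C$ be the even subcode of $\cQ^\perp$, and set $D=\sum_{l\in\cL}\RM(1,A_l)$.

\begin{lemma}\label{Lcodes}
\begin{enumerate}[{\rm(1)}]
\item In cases {\rm(O)} and {\rm(U)}, $D=\cQ$. In case {\rm(H)}, $D$ is given by the Hermitian forms vanishing on $R\times R$. In all cases $C_{A_l}\subset C$ for $l\in\cL$.
\item Non-zero words of $D$ have weight at least $32$, and non-zero words of $C$ have weight at least $6$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Write $\bar x=x^2$, and let $\Tr:\F\to\F_2$ be the trace. The elements of $\RM(1,A_l)$ are the functions $\Tr(m\bar l)$ with $m$ a linear form. This gives the description of $D$. Functions in $\cQ$ have degree at most $2$ on $A_l$, so $C_{A_l}\subset C$.

(2) In case (O) the codes are $\RM(2,P)$ and $\RM(4,P)$. In case (U), Hermitian forms of rank $1,2,3,4$ give words of weight $64,32,48,40$.

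In case (H), let $q$ vanish on $R\times R$. The set $P$ is a union of six cosets $v+R$. On each of them $q$ gives an $\F_2$-affine function, which has weight $8$ unless $q(v,R)=0$. If $q(S,R)\ne0$, the exception occurs for at most two cosets, so the total weight is at least $32$. Otherwise $q$ is a sum of forms $m\bar m$ on $S/R$. Since lines meet the hyperoval in $0$ or $2$ points, the weight is then an even multiple of $16$.

Finally, let $\F=\F_4$, and suppose that $p\in c\in C$ with $|c|\le4$. An $\F_4$-space is not a union of three proper subspaces, so some linear form $m$ vanishes at $p$ and at no other point of $c$. Then $c$ is not orthogonal to $m\bar m$, a contradiction.
\end{proof}

For $l\in\cL$ and $\beta\in\RM(1,A_l)$, let $M_{l,\beta}$ be the simple current of $V_C$ induced from the module $N_\beta$ attached to $A=A_l$.

\begin{proposition}\label{PV}
In each of the three cases there is a simple VOA $\bigoplus_{\beta\in D}M_\beta$, where $M_\emptyset=V_C$, $M_\beta$ is a simple current with word $\beta$, and $M_\beta\cong M_{l,\beta}$ whenever $\beta\in\RM(1,A_l)$. It has a compact real form $V$ containing the $e_p$. Moreover $V_1=0$, and no $e_p$ has the eigenvalue $1/2$ on $V_2$.
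\end{proposition}
\begin{proof}
Let $\cM$ be the group generated by all the $M_{l,\beta}$. It is an elementary abelian $2$-group. Set $S^\vee=\mathrm{Hom}_{\F_2}(S,\F_2)$, which maps onto each $\RM(1,A_l)$ by restriction.

Fix $l,l'\in\cL$. The pairing $(\beta,\beta')\mapsto2b(M_{l,\beta},M_{l',\beta'})\in\Z/2\Z$ pulls back to a bilinear form on $S^\vee$, that is, to a tensor $t\in S\otimes_{\F_2}S$. Choose an $\F$-subspace $E\subset\ker l\cap\ker l'$ with $16$ elements. In case (O) take it inside the hyperplane complementary to $P$, and in case (H) take $E=R$. Then every $g_Q$ preserves $P$, $l$ and $l'$. It acts on $V_C$ by permuting the fermions, and it fixes $t$ by Lemma \ref{LN} (2). Hence $t=0$ by Lemma \ref{Lsinger}.

Since $\wt$ vanishes on the generators of $\cM$, it now vanishes on $\cM$. By Proposition \ref{Pext}, $\bigoplus_{M\in\cM}M$ is a simple VOA with a compact real form $V$ containing the $e_p$.

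The word map $\cM\to D$ is surjective. Its kernel is $\{V_{C+\xi}\mid\xi\in C'\}$ for a code $C'\supset C$. As $\wt$ and $b$ vanish on $\cM$, the code $C'$ is even and orthogonal to $D$. In cases (O) and (U) this gives $C'=C$.

In case (H), each $g=g_Q$ fixes all $l\in\cL$, so the $\langle g\rangle$-module $\cM$ is a quotient of a sum of copies of $S^\vee$. On $S^\vee$ the elements $g$ and $g^5$ have the same fixed vectors. Since $g$ has odd order, the same holds on $\cM$. Now $g^5$ is a scalar on $R$, so it acts trivially on $\cQ/D$ by Lemma \ref{Lcodes} (1). It therefore acts trivially on $C'/C\subset D^\perp/\cQ^\perp$. Thus all the $g_Q$ fix $C'/C$ pointwise, and $C'=C$ by \eqref{Etensor} and Lemma \ref{Lsinger}.

So $\cM\cong D$ in all cases. By Lemma \ref{Lcodes} (2), an irreducible $T$-submodule other than $T$ has lowest weight at least $2$, and greater than $2$ if one of its highest weights is $1/2$. This proves the last assertion.
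\end{proof}

\section{Classification of Ising vectors and of realizable groups}

The next lemma controls all Ising vectors of the VOAs just constructed. It is a counterpart of \cite[Lemma 3.7]{LSY} with the eigenvalues $1/2$ and $1/16$ exchanged, and it can also be extracted from \cite{Sa}. We prove it by projecting an eigenvalue equation, as in \cite{Sh}; compare also \cite{Mi1,Ma}.

\begin{lemma}\label{Lkey}
Let $e\ne f$ be Ising vectors of a compact VOA with $V_1=0$. If $B^e(1/2)=0$, then $e$ and $f$ satisfy $(2B)$ or $(3C)$.
\end{lemma}
\begin{proof}
Set $\lambda=4(e|f)$, and decompose each vector under the other:
\[
f=\lambda e+f_0+f_{1/16},\qquad e=\lambda f+e_0+e_{1/2}+e_{1/16}.
\]
The equalities $(f|ef)=(e|fe)$ and $(ef|ef)=(fe|fe)$ give
\[
|f_{1/16}|^2=8|e_{1/2}|^2+|e_{1/16}|^2=64|e_{1/2}|^2+|e_{1/16}|^2.
\]
Hence $e_{1/2}=0$, $|e_{1/16}|=|f_{1/16}|$, and
\begin{equation}\label{Etwo}
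ef=2\lambda e+\tfrac1{32}(f-\tau_ef)=2\lambda f+\tfrac1{32}(e-\tau_fe).
\end{equation}

Set $u=f-\tau_ef$ and $w=(e-\tau_fe)/32=2\lambda(e-f)+u/32$. Then $fw=w/16$. Apply $1-\tau_e$ to this equation. The unknown product $f\cdot\tau_ef$ disappears, and we get
\[
\left(\frac\lambda8-4\lambda+\frac1{16}\right)u=\left(-\frac\lambda8+\frac1{256}\right)u.
\]
If $u\ne0$, then $\lambda=1/64$, and \eqref{Etwo} gives $\tau_ef=\tau_fe$. If $u=0$, then $e_{1/16}=0$ as well, and \eqref{Etwo} gives $\lambda=0$.
\end{proof}

Let $V$ be as in Proposition \ref{PV}. Fix $l\in\cL$ and write $A=A_l$. Call $\xi\subset A$ \emph{admissible} if $\xi\cap\beta\in C$ for all $\beta\in\RM(1,A)$. For example, $\emptyset$ is admissible. For admissible $\xi$, set
\[
N^\xi_\beta=V_{C_A+(\xi\cap\beta)}\boxtimes N_\beta\subset M_\beta.
\]
The map $\beta\mapsto N_\beta^\xi$ is a homomorphism. Since $\xi\cap\beta\subset\beta$, we have $N_\beta^\xi\cong N_\beta$ as $T$-modules.

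\begin{lemma}\label{Lising}
For each admissible $\xi$ there are $128$ Ising vectors of $V$ of the form
\[
\frac1{64}\sum_{p\in A}e_p+\frac1{\sqrt{512}}\sum_\beta\pm u_\beta .
\]
Here $\beta$ runs over the hyperplanes of $A$, and $u_\beta$ is a unit vector spanning the weight $2$ space of $N_\beta^\xi$.
\end{lemma}
\begin{proof}
The $V_{C_A}$-module $N_\beta^\xi$ is self-dual and occurs exactly once in $\C V$. Hence it is stable under complex conjugation, and we may choose $u_\beta\in V$. Multiplicity one also shows that products of $N^\xi_\alpha$ and $N^\xi_\beta$ lie in $N^\xi_{\alpha+\beta}$. By invariance of the form and Lemma \ref{LN},
\[
u_\beta u_\beta=\frac14\sum_{p\in\beta}e_p,\qquad u_\beta u_{\beta+A}=0,\qquad u_\alpha u_\beta=\mu(\alpha,\beta)u_{\alpha+\beta}
\]
for non-parallel $\alpha,\beta$. The real number $\mu(\alpha,\beta)=(u_\alpha u_\beta|u_{\alpha+\beta})$ depends only on the triple $\{\alpha,\beta,\alpha+\beta\}$.

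\emph{The size of $\mu$.} Set $\delta=\alpha+\beta$. By Lemma \ref{LN} (1), $(u_\alpha)_{(0)}u_\beta$ is a combination of the vectors $L^p(-1)u_\delta$, $p\in\delta$. These are orthogonal and have squared norm $1/8$. If $p\notin\alpha$, then $L^p(1)$ commutes with $(u_\alpha)_{(0)}$ and kills $u_\beta$, so the coefficient at $p$ is $0$. The same holds with $\alpha$ and $\beta$ exchanged. By skew-symmetry, $(u_\alpha)_{(0)}u_\beta+(u_\beta)_{(0)}u_\alpha=L(-1)(u_\alpha u_\beta)$. Therefore
\begin{equation}\label{Ezero}
(u_\alpha)_{(0)}u_\beta=\mu(\alpha,\beta)\sum_{p\in\alpha\cap\delta}L^p(-1)u_\delta .
\end{equation}
Now \eqref{Enorton} with $a=c=u_\alpha$ and $b=d=u_\beta$ reads
\[
2\mu(\alpha,\beta)^2=(u_\alpha u_\alpha|u_\beta u_\beta)=1/4 .
\]
Thus $\mu(\alpha,\beta)=\pm1/\sqrt8$.

\emph{Associativity.} Let $\alpha,\beta,\eta$ have linearly independent linear parts, and take $(a,b,c,d)=(u_\alpha,u_\beta,u_\eta,u_{\alpha+\beta+\eta})$. Since $|\alpha\cap\eta\cap\delta|=8$, formula \eqref{Ezero} shows that the left side of \eqref{Enorton} is $(ab|cd)$. Hence $(ac|bd)=(ad|bc)$, that is,
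\begin{equation}\label{Eassoc}
(u_\alpha u_\eta)u_\beta=u_\alpha(u_\eta u_\beta).
\end{equation}

\emph{The signs.} We change signs of the $u_\beta$ to make every $\mu$ positive. Fix an origin in $A$, and let $\Gamma\subset\RM(1,A)$ be the space of linear functions. Suppose that $\mu>0$ on all triples in a subspace $\Gamma'\subset\Gamma$, and let $\alpha\in\Gamma\setminus\Gamma'$. Set $u_{\alpha+\beta}=\sqrt8\,u_\alpha u_\beta$ for $0\ne\beta\in\Gamma'$. By \eqref{Eassoc}, $\mu>0$ on all triples in $\Gamma'+\F_2\alpha$. By induction we achieve $\mu>0$ on $\Gamma$.

The remaining triples are $\{\alpha+A,\beta+A,\alpha+\beta\}$ with $\alpha,\beta\in\Gamma\setminus\{0\}$ distinct. Let $s(\alpha,\beta)$ be the sign of $\mu$ on this triple. For linearly independent $\alpha,\beta,\eta\in\Gamma$, apply \eqref{Eassoc} to $u_{\alpha+A}$, $u_{\alpha+\beta}$, $u_{\beta+\eta}$. This gives
\[
s(\alpha,\beta)s(\beta,\eta)s(\alpha,\eta)=1.
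\]
The same relation holds if $\eta=\alpha+\beta$: choose a fourth element outside their span, and multiply the three relations involving it. Hence $s(\alpha,\beta)=s_\alpha s_\beta$ for some signs $s_\alpha$, and we replace $u_{\alpha+A}$ by $s_\alpha u_{\alpha+A}$.

\emph{The Ising vectors.} Set $x=\sum_{p\in A}e_p$ and $y=\sum_\beta u_\beta$. Each point lies in $63$ hyperplanes, and each hyperplane is the sum of $124$ ordered pairs of hyperplanes. So
\[
xx=2x,\quad xy=2y,\quad yy=\frac{63}4x+\frac{124}{\sqrt8}y,\quad (x|x)=16,\quad(y|y)=126 .
\]
It follows that $f=x/64+y/\sqrt{512}$ satisfies $ff=2f$ and $(f|f)=1/4$. Replacing $u_\beta$ by $\chi(\beta)u_\beta$, where $\chi$ is one of the $128$ characters of $\RM(1,A)$, does not change $\mu$. This gives $128$ distinct Ising vectors.
\end{proof}

\begin{theorem}\label{Tising}
Let $V$ be as in Proposition \ref{PV}, and let $X$ be the set of all its Ising vectors. Then $X$ is a connected system, as follows.
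\[
\begin{array}{cccc}
\text{case}&\text{central charge}&|X|&\text{type}\\ \hline
\mathrm{(O)}&64&32640&O_{16}^+(2)\\
\mathrm{(U)}&85/2&43605&SU_9(2)\\
\mathrm{(H)}&48&2016&4^{\bullet2}{:}(3\cdot{}^+\Omega_6^-(3))
\end{array}
\]
In cases {\rm(O)} and {\rm(U)} we have $V_2=\R X$, of dimension $10796$ and $14365$, respectively.
\end{theorem}
\begin{proof}
Let $f\in X$ be different from all the $e_p$. Since $\sum_p(f|e_p)=(f|\omega)=1/4$, Lemma \ref{Lkey} shows that $f$ and some $e_p$ satisfy $(3C)$. Then $f=\tau_{e_p}\tau_fe_p$, so $B^f(1/2)=0$. By Lemma \ref{Lkey} again, $X$ is a system. Any two points of $P$ lie in a common $A_l$, so $X$ is connected by Lemma \ref{Lising}. That lemma with $\xi=\emptyset$ also gives
\begin{equation}\label{Ecount}
|X|\ge|P|+128|\cL|=32640,\quad10965,\quad2016
\end{equation}
in cases (O), (U), (H), respectively.

Both $\omega=\sum_pe_p$ and $\omega_X$ lie in $\R X$ and act on it as $2$. Hence they are equal, and by \eqref{Eomega} this is a non-trivial linear relation on $X$. So $\rho=-64$ by \eqref{Erho}, and $2c=|P|$. In cases (O) and (H), Proposition \ref{Ptable} and \eqref{Ecount} leave only the stated type. In case (U) they leave $SU_8(2)$ and $SU_9(2)$, and it suffices to find one more Ising vector.

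In case (U), write $A=A_l=\F_4^3$ and take
\[
\xi=\Tr(x_1x_2x_3)=x_1x_2x_3+x_1^2x_2^2x_3^2.
\]
Let $\beta\in\RM(1,A)$ and $q\in\cQ$. On $A$, the function $\beta$ is a combination of $1,x_i,x_i^2$, and $q$ is a combination of $1,x_i,x_i^2,x_ix_j^2$. So a monomial of $\beta q$ involving all three variables has both $1$ and $2$ among its exponents. A monomial has non-zero sum over $\F_4^3$ only if all its exponents are positive multiples of $3$. Hence $\sum_A\xi\beta q=0$. This includes $q=l\bar l$, which is $1$ on $A$, so $\xi$ is admissible.

If $\xi\cap\beta\in C_A$ for every hyperplane $\beta$, then $\xi\perp\RM(3,A)$, and $\xi$ has degree at most $2$ over $\F_2$. But it has degree $3$. Hence $N^\xi_\beta\not\cong N_\beta$ for some hyperplane $\beta$, and the Ising vectors attached to $\xi$ were not counted in \eqref{Ecount}. Thus $X$ has type $SU_9(2)$.

It remains to compute $V_2$ in cases (O) and (U). It is spanned by the $e_p$ and the weight $2$ spaces of the $M_\beta$ with $|\beta|=32$. Each such $\beta$ is a hyperplane of some $A_l$. By the definition of $\Ind$, the weight $2$ space of $M_\beta$ has dimension $|C_\beta|/2^{16}$, where $C_\beta=(\cQ|_\beta)^\perp$ is the subcode of $C$ supported in $\beta$.

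In case (O), $\beta$ is one of the $10668$ flats of dimension $5$, and $C_\beta=\RM(2,\beta)$. Hence $\dim V_2=128+10668=10796$.

In case (U), $\beta$ comes from one of the $357\cdot10=3570$ Hermitian forms of rank $2$. It is the union of two planes $m=0$ and $m'=0$ with their common line removed. A non-zero Hermitian form on a plane has at least $8$ non-isotropic points. So a form vanishing on $\beta$ vanishes on both planes, and is $\Tr(a\,m\overline{m'})$ with $a\in\F_4$. Thus $\dim\cQ|_\beta=14$, $\dim C_\beta=18$, and $\dim V_2=85+4\cdot3570=14365$.

By \cite{HS}, the eigenvalue $-64$ has multiplicity $21844$ for $O_{16}^+(2)$ and $29240$ for $SU_9(2)$. So the Gram matrices of $X$ have ranks $10796$ and $14365$, and $V_2=\R X$.
\end{proof}

The two families involving $\Sym(m)$ are easier. We use the coset construction of \cite{GKO}, twisted by automorphisms of $E_8$ in the manner of \cite{LYY,GL,CL2}.

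\begin{lemma}\label{Lwreath}
For every $m\ge4$, the groups $2^{\bullet5}{:}\Sym(m)$ and $4^{\bullet2}{:}3^{\bullet1}{:}\Sym(m)$ are realizable.
\end{lemma}
\begin{proof}
Let $\Lambda$ be the $E_8$ lattice, and let $\{J^a\}$ be an orthonormal basis of $\mathfrak g=(V_\Lambda)_1$ for the normalized Killing form. Subscripts will denote the factors of $V_\Lambda^{\otimes m}$. For $i\ne j$ and $g$ in the compact form of $\Aut(V_\Lambda)$, set
\[
e^g_{ij}=\frac1{32}\Bigl(\omega_i+\omega_j-\sum_aJ_i^a(-1)(gJ^a)_j(-1)\mathbf 1\Bigr).
\]
The vector $e^1_{ij}$ is $\omega_i+\omega_j$ minus the Sugawara vector of the diagonal $\mathfrak g$ at level $2$. Its central charge is $16-31/2=1/2$. In weight $1$ it acts as $1-30/32=1/16$ on the vectors $J_i-J_j$, and as $0$ on their orthogonal complement. Hence its $\tau$-involution is the transposition $(ij)$. The vector $e_{ij}^g$ is its image under $g$ acting on the $j$-th factor. We have
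\[
(e^g_{ij}|e^{g'}_{ij})=2^{-10}\bigl(8+\mathrm{tr}_{\mathfrak g}(g^{-1}g')\bigr).
\]
If two such vectors share one index, or none, their inner product is $2^{-8}$, or $0$, respectively.

Let $K$ be a finite subgroup whose non-identity elements have either order $2$ and trace $-8$, or order $3$ and trace $-4$. Suppose that $K$ commutes with a finite subgroup $K'$ of the compact form such that $\mathfrak g^{K'}=0$. The vectors $e_{ij}^g$, $g\in K$, lie in the subVOA fixed by the diagonal action of $K'$, which has no weight $1$ vectors. They are permuted by $K\wr\Sym(m)$ in the same way as their $\tau$-involutions. By the inner products above, they form a system corresponding to the class of transpositions of $K\wr\Sym(m)$.

It remains to find $K\cong2^5$ and $K\cong4^2{:}3$. Let $\nu$ be a fixed-point-free isometry of $\Lambda$ of order $3$. It makes $\Lambda/2\Lambda$ a $4$-dimensional Hermitian space over $\F_4$. A totally isotropic $2$-dimensional subspace gives a $\nu$-stable group $N\cong2^4$ of characters $(-1)^{\langle\lambda,\cdot\rangle}$ of $\Lambda$. The non-trivial ones have $\langle\lambda,\lambda\rangle=4$, and hence trace $-8$ on $\mathfrak g$. In $O(\hat\Lambda)$, let $\theta$ be the central lift of $-1$, and let $\hat\nu$ be a lift of $\nu$ of order $3$.

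Every lift of $-1$ has trace $-8$, and every lift of $\nu^{\pm1}$ has trace $-4$, because these isometries fix no root. So we may take $K=K'=\langle N,\theta\rangle\cong2^5$. We may also take $K=\langle N,\hat\nu\rangle\cong4^2{:}3$, with $K'$ generated by $\theta$ and the characters of $\Lambda/(1-\nu)\Lambda$. Here $\mathfrak g^{K'}=0$ because $(1-\nu)\Lambda$ has no roots.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Necessity is \eqref{Erho}. For sufficiency, note that a subset of a system that is stable under its own $\tau$-involutions is a system. So rows 1 and 5 follow from Lemma \ref{Lwreath}, and row 7 from case (H) of Theorem \ref{Tising}.

Under the conditions of rows 2--4, the quadratic spaces of Subsection \ref{Sgroups} embed in the $16$-dimensional space of plus type. So these rows follow from case (O), as do $\Sym(2)$ and $\Sym(3)$. A Hermitian space of rank $m$ with an $h$-dimensional radical embeds in the non-degenerate space of dimension $9$ when $2h+m\le9$. So row 6 follows from case (U).

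Now let $Y$ be one of the systems of symplectic type just obtained, $k$ its valency, and $W$ the subVOA it generates. We show that $W_2=\R Y$. Set $\Delta=\sum_{e\in Y}(1-\tau_e)$. It suffices to find a subspace $Z$ of the span of a system containing $Y$, stable under $\tau_e$ for $e\in Y$, such that
\begin{equation}\label{EZ}
W_2\subset\R Y+Z,\quad\text{and $k+64$ is not an eigenvalue of $\Delta$ on $Z$.}
\end{equation}
Indeed, let $z\in W_2$ be orthogonal to $Y$. Then $\omega_Yz=2z$, so $\Delta z=(k+64)z$ by \eqref{Eprod} and \eqref{Eomega}. By \eqref{EZ}, the image of $z$ in $(\R Y+Z)/\R Y$ is zero. Hence $z=0$.

Suppose first that $Y$ comes from a subspace $S'$ of the $16$-dimensional quadratic space. Write $X=\{f_x\}$, where $x$ runs over the non-singular vectors. The $\tau$-involutions induce $O^+_{16}(2)$ on $V_2=\R X$, and the pointwise stabilizer of $S'$ fixes $W_2$. By Witt's theorem, the orbit of $x\notin S'$ under this stabilizer is determined by the restriction of $\langle x,\cdot\rangle$ to $S'$. So its fixed space in $V_2$ is spanned by the $f_x$ with $x\in S'$ and by the vectors
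\[
\sum_x(-1)^{\langle x,w\rangle}f_x=2\sum_{x\perp w}f_x-\sum_xf_x\qquad(w\in S').
\]
If $w\ne0$ is singular, the $f_x$ with $x\perp w$ form a system of type $2^{\bullet1}{:}O_{14}^+(2)$ and central charge $64$. Their sum is therefore a multiple of $\omega$. If $w$ is non-singular, those with $x\ne w$ form a system of type $Sp_{14}(2)$ and central charge $127/2$. Their sum is a multiple of $\omega-f_w$. Thus \eqref{EZ} holds with $Z$ spanned by $\omega$ and the $f_x$ with $x$ in the radical of $S'$, since $\Delta Z=0$.

Suppose next that $Y=\{e_{ij}^g\mid g\in K_h\}$, where $K_h\cong2^h$ is a subgroup of the group $K\cong2^5$ of Lemma \ref{Lwreath}. We use the following facts (\cite{Al,Th,Gr}). A subgroup $2^5$ of $E_8(\C)$ whose involutions all have trace $-8$ is unique up to conjugacy, and its normalizer induces $GL_5(2)$ on it. Its $31$ eigenspaces in $\mathfrak g$ are Cartan subalgebras, each irreducible under its centralizer.

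Let $H$ be the subgroup of the normalizer of $K$ that centralizes $K_h$. Acting diagonally, it fixes $W$. It permutes transitively the non-trivial characters of $K$ with a given restriction to $K_h$. Hence $(\mathfrak g\otimes\mathfrak g)^H$ is spanned by the tensors $\sum_aJ^a\otimes gJ^a$, $g\in K_h$. Also $(V_\Lambda)_2^H=\C\omega$, because $(V_\Lambda)_2$ is a quotient of $\mathfrak g\otimes\mathfrak g$ in which the Casimir tensor of any Cartan subalgebra maps to $2\omega$. So $W_2\subset\R Y+Z$, where $Z=\sum_i\R\omega_i$.

The space $Z$ lies in the span of the system for $K$, as $\sum_{g\in K}e_{ij}^g=\omega_i+\omega_j$. The eigenvalues of $\Delta$ on $Z$ are $0$ and $2^hm$. Both are less than $k+64=2^{h+1}(m-2)+64$. Thus \eqref{EZ} holds.
\end{proof}

Knowing all the Ising vectors, we can determine the automorphism group in case (O).

\begin{corollary}
In case {\rm(O)}, $V$ is a compact real form of a holomorphic VOA of central charge $64$, and $\Aut(V)\cong O_{16}^+(2)$.
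\end{corollary}
\begin{proof}
The structure codes $C=\RM(4,P)$ and $D=\RM(2,P)$ are dual to each other, so $\C V$ is holomorphic (\cite{Mi3,LY}).

The group $\Aut(V)$ permutes $X$. Its image in $\Sym(X)$ contains and normalizes $O_{16}^+(2)$. Since $O_{16}^+(2)$ is the full automorphism group of $\Omega_{16}^+(2)$, the image equals $O_{16}^+(2)$.

Let $g$ fix $X$ pointwise. Then it fixes $V_2$, and so acts on each $\cF^c$, $c\in C$, by a scalar, which depends multiplicatively on $c$. Let $c$ be a flat of dimension $3$, contained in a flat $\beta$ of dimension $5$. The zero mode of the top vector of $\cF^c$ acts on $v_\beta$ by a non-zero scalar, so $g$ is trivial on $\cF^c$. These flats generate $C$, so $g$ is trivial on $V_C$. Since $V_C$ and the $v_\beta$ generate $\C V$, we have $g=1$.
\end{proof}

\end{document}
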